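\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{An invariant pseudometric and a short proof of the\\
diffusive lower bound for random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Lee--Peres bounds on the displacement and the
occupation times of random walk on an amenable transitive graph. The same
argument covers finite transitive graphs up to the relaxation time. It
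rests on a pseudometric whose square satisfies an exact mean-value
identity, and on one application of Jensen's inequality. As by-products,
we recover the existence of equivariant harmonic maps and obtain a
fixed-time small-ball estimate with a universal constant.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a connected, vertex-transitive graph of finite
degree $d\ge1$, without loops or multiple edges. We write $\dist$ for the
graph distance and $P$ for the transition matrix of the simple random walk
$\{X_t\}$, which starts at a fixed vertex $X_0=o$. For Cayley graphs of
infinite amenable groups, Erschler observed that the mean-square
displacement at time $t$ is at least a constant multiple of $t/d$. Lee and
Peres~\cite{LP} extended this to transitive graphs and added two finer
estimates.

Our purpose is to give a simpler proof of their main theorem, which we
state with explicit constants. An infinite graph is \emph{amenable} if it
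has finite nonempty vertex sets $S_j$ with
$|N(S_j)\setminus S_j|/|S_j|\to0$, where $N(S)$ is the set of vertices
with a neighbor in $S$.

\begin{theorem}[Lee and Peres]\label{thm:infinite}
If $G$ is infinite and amenable, then for every integer $t\ge1$,
\begin{align}
\E[\dist(X_0,X_t)^2]&\ge t/d, \label{eq:second}\\
\E[\dist(X_0,X_t)]&\ge \tfrac1{24}\sqrt{t/d}
   &&\text{if } t\ge d, \label{eq:first}\\
\frac1t\sum_{s=0}^{t}\pr\bigl[\dist(X_0,X_s)\le\eps\sqrt{t/d}\,\bigr]
   &\le 13\eps &&\text{if } \eps\ge1/\sqrt t. \label{eq:occ}
\end{align}
\end{theorem}

Their companion result for finite graphs will be proved at the same time.

\begin{theorem}[Lee and Peres]\label{thm:finite}
Let $G$ be finite, and let $\lambda$ be the second-largest eigenvalue of
$P$. For every integer $t$ with $1\le t\le(1-\lambda)^{-1}$, we have
$\E[\dist(X_0,X_t)^2]\ge t/(2d)$, and \eqref{eq:first} and \eqref{eq:occ}
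hold.
\end{theorem}

Here is the argument in the infinite case. On $\mathbb Z$, one step of the
walk increases the squared distance from any given point by exactly $1$ on
average. We show that every infinite, amenable, transitive graph carries a
pseudometric $D$ with the same property:
\[
\sum_z P(y,z)D(x,z)^2=D(x,y)^2+1\qquad\text{for all }x,y\in V.
\]
Taking $x=y$ shows that $D\le\sqrt d\,\dist$, and \eqref{eq:second} follows
at once. The triangle inequality then forces $f=D(o,\cdot)$ to be
subharmonic. So if we replace the parabola $u^2$ by its tangent line beyond
$u=R$, we obtain a function of $f$ that is subharmonic everywhere, is at
most $2Rf$, and still gains $1$ per step where $f\le R-\sqrt d$. Hence the
expected time spent in that region before time $t$ is at most
$2R\,\E f(X_t)$. Read from left to right, this inequality gives
\eqref{eq:occ}. Read from right to left, it gives \eqref{eq:first}.

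Section~\ref{sec:escape} contains the complete proof of both theorems. Its
only external tool is the spectral theorem for bounded self-adjoint
operators. The rest of the paper records two further uses of $D$. In
Section~\ref{sec:harmonic}, the harmonic maps on which the original proof
is built are recovered as a consequence.

\begin{theorem}[Lee and Peres]\label{thm:harmonic}
If $G$ is infinite and amenable, then there is a nonconstant harmonic map
from $V$ to a Hilbert space that is equivariant for an affine isometric
action of $\Aut(G)$.
\end{theorem}

In Section~\ref{sec:fixed}, we remove the time average from \eqref{eq:occ},
as conjectured in \cite[Conjecture~4.10]{LP}.

\begin{theorem}\label{thm:fixed}
Let $G$ and $t$ be as in Theorem~\ref{thm:infinite} or
Theorem~\ref{thm:finite}. For every $\eps\ge1/\sqrt t$,
\[
\pr\bigl[\dist(X_0,X_t)\le\eps\sqrt{t/d}\,\bigr]\le 66\eps .
\]
\end{theorem}

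\subsection{Related work}

The idea of comparing the graph distance with a Hilbert distance whose
square grows linearly along the walk is due to Erschler, who used the
harmonic maps of Mok~\cite{Mok} and Korevaar and Schoen~\cite{KS}. Vir\'ag
obtained a first-moment bound from the same maps. Both arguments are
described in~\cite{LP}.

Lee and Peres already use a spectral projection to prove
\eqref{eq:second}; see \cite[Corollary~2.6]{LP}. They turn an approximate
eigenfunction into an embedding by means of Haar measure on $\Aut(G)$,
which requires the unimodularity theorem of Soardi and Woess~\cite{SW}.
For \eqref{eq:first} and \eqref{eq:occ}, they construct a harmonic map as a
limit of embeddings repositioned by affine isometries, and then analyze
hitting times and excursions. The proof below needs no Haar measure,
unimodularity, affine actions or stopping times.

Its ingredients have precedents. The embedding of a vertex as the spectral
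projection of its indicator is the one used by Lyons and Oveis
Gharan~\cite{LOG} to bound spectral measures and return probabilities.
Erschler and Ozawa~\cite{EO} build harmonic cocycles on amenable groups
from a similar normalized limit, with the heat kernel in place of a
projection. Bounding an occupation time by the growth of a convex function
is a discrete form of the It\^o--Tanaka formula \cite[Chapter~VI]{RY}, and
the convex function we use is Huber's~\cite{Huber}. Our contribution is to
reduce the problem to the scalar identity \eqref{eq:identity}, and to
derive the finer estimates from it through the one-step inequality
\eqref{eq:onestep}.

Lee, Peres and Smart~\cite{LPS} proved Theorem~\ref{thm:fixed} with
$O(d^{10})$ in place of $66$, using a small-ball estimate for martingales.
A related martingale estimate was found independently by Armstrong and
Zeitouni~\cite{AZ}. To our knowledge, the bound with a constant independent
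of $d$ is new. Under regularity assumptions on the spectral profile,
Hutchcroft~\cite{Hutchcroft} obtains much faster decay in $\eps$ for groups
of superpolynomial growth.

\section{Escape rate of the walk}\label{sec:escape}

From now on, $G$ is either finite, or infinite and amenable. In the first
case $\lambda<1$ is the second-largest eigenvalue of $P$, and in the second
case we set $\lambda=1$. For Theorem~\ref{thm:infinite} alone, the reader
may put $\lambda=1$ throughout.

The operator $P$ is a self-adjoint contraction of the real space
$\ell^2(V)$. For finite $S\subseteq V$, symmetry of $P$ gives
\begin{equation}\label{eq:folner}
\langle\1_S,(I-P)\1_S\rangle=\sum_{y\notin S}\sum_{x\in S}P(y,x)
\le|N(S)\setminus S|.
\end{equation}
Thus in the amenable case $1$ is the top of the spectrum of $P$. Also,
$\langle g,(I-P)g\rangle=\frac12\sum_{x,y}P(x,y)(g(x)-g(y))^2$ is positive
for every nonconstant $g\in\ell^2(V)$, since $G$ is connected.

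\subsection{An invariant pseudometric}

\begin{theorem}\label{thm:metric}
There is an $\Aut(G)$-invariant pseudometric $D\le\sqrt d\,\dist$ on $V$
such that
\begin{equation}\label{eq:identity}
\sum_z P(y,z)D(x,z)^2=\lambda D(x,y)^2+1\qquad\text{for all }x,y\in V.
\end{equation}
It is a pointwise limit of pseudometrics of the form $\|F(x)-F(y)\|$ with
$F\colon V\to\ell^2(V)$.
\end{theorem}

\begin{proof}
Fix $\eta>0$, and let $\Pi$ be the spectral projection of $P$ for the
interval $[\lambda-\eta,\lambda]$. Since $\lambda$ is an eigenvalue or the
top of the spectrum, $\Pi\neq0$. Put $F(x)=c\,\Pi\1_{\{x\}}$, where $c>0$
will be chosen shortly. As $\Pi$ commutes with $P$,
\[
\sum_zP(y,z)F(z)=PF(y),
\]
where the right side is the operator $P$ applied to the vector $F(y)$.

Automorphisms of $G$ commute with $P$, and hence with $\Pi$. Therefore the
pseudometric $D_\eta(x,y)=\|F(x)-F(y)\|$ is invariant, and neither
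$\|F(y)\|$ nor $\langle F(y),(I-P)F(y)\rangle$ depends on $y$. In
particular $F(y)\neq0$. So $F(y)$ is not a constant function: it is square
summable if $G$ is infinite, and orthogonal to the constants if $G$ is
finite. We may thus choose $c$ so that
$\langle F(y),(I-P)F(y)\rangle=\frac12$.

All the vectors $F(z)$ have the same norm, so
\begin{align}
\sum_zP(y,z)D_\eta(x,z)^2
&=2\|F(y)\|^2-2\langle PF(y),F(x)\rangle\notag\\
&=1+2\langle PF(y),F(y)-F(x)\rangle\notag\\
&=1+\lambda D_\eta(x,y)^2
  +2\langle(P-\lambda I)F(y),F(y)-F(x)\rangle.\label{eq:approx}
\end{align}
When $x=y$ the right side is $1$. Hence $D_\eta\le\sqrt d$ on edges, and
$D_\eta\le\sqrt d\,\dist$ everywhere. For $u\in[\lambda-\eta,\lambda]$ we
have $(u-\lambda)^2\le\eta(1-u)$, so
\[
\|(P-\lambda I)F(y)\|^2\le\eta\,\langle F(y),(I-P)F(y)\rangle=\eta/2 .
\]
The last term of \eqref{eq:approx} is therefore at most
$\sqrt{2\eta d}\,\dist(x,y)$ in absolute value. By a diagonal argument,
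$D_\eta$ converges pointwise along some sequence $\eta\to0$. The limit $D$
has all the stated properties.
\end{proof}

Fix such a $D$, and put $f(x)=D(o,x)$. Then
\begin{equation}\label{eq:f}
f(o)=0,\qquad f\le\sqrt d\,\dist(o,\cdot),\qquad P(f^2)=\lambda f^2+1.
\end{equation}
Iterating the last identity gives
\begin{equation}\label{eq:moment}
\E[f(X_s)^2]=1+\lambda+\dots+\lambda^{s-1}\le s .
\end{equation}

\subsection{Occupation times}

Call an integer $t\ge1$ \emph{admissible} if $\lambda\ge1-1/t$. These are
exactly the times considered in Theorems~\ref{thm:infinite}
and~\ref{thm:finite}.

\begin{theorem}\label{thm:occupation}
For every admissible $t$ and every $a\ge0$,
\[
\sum_{s=0}^{t-1}\pr[f(X_s)\le a]\le6(a+\sqrt d)\,\E f(X_t)
\le6(a+\sqrt d)\sqrt t .
\]
\end{theorem}

\begin{proof}
Note that $0\le\lambda\le1$. By the triangle inequality,
$|f(z)-f(y)|\le D(y,z)$. So \eqref{eq:identity} with $x=y$, together with
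\eqref{eq:f}, gives
\[
1\ge\sum_zP(y,z)\bigl(f(z)-f(y)\bigr)^2
 =1+(1+\lambda)f(y)^2-2f(y)\,Pf(y).
\]
It follows that $Pf\ge\frac{1+\lambda}2f\ge\sqrt\lambda\,f$. (This is
trivial at the zeros of $f$.)

Let $R=a+\sqrt d$ and $g=\varphi\circ f$, where
\[
\varphi(u)=\begin{cases}u^2,&0\le u\le R,\\ 2Ru-R^2,&u\ge R.\end{cases}
\]
The function $\varphi$ is convex and increasing, and $\varphi(u)/u^2$ is
nonincreasing. By Jensen's inequality,
\[
Pg\ge\varphi(Pf)\ge\varphi(\sqrt\lambda\,f)\ge\lambda g .
\]
If $f(y)\le a$, then $f\le R$ at $y$ and at all its neighbors, so
$Pg(y)=\lambda g(y)+1$ by \eqref{eq:f}. Altogether,
\begin{equation}\label{eq:onestep}
Pg\ge\lambda g+\1_{\{f\le a\}} .
\end{equation}
Iterating from $g(o)=0$, and using $g\le2Rf$, we get
\[
\sum_{s=0}^{t-1}\lambda^{t-1-s}\,\pr[f(X_s)\le a]
\le\E g(X_t)\le2R\,\E f(X_t).
\]
Each weight on the left is at least $(1-1/t)^{t-1}\ge1/3$. This proves the
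first inequality, and the second follows from \eqref{eq:moment}.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorems~\ref{thm:infinite} and~\ref{thm:finite}]
Let $t$ be admissible.

\emph{Second moment.} By \eqref{eq:f} and \eqref{eq:moment},
\[
d\,\E[\dist(X_0,X_t)^2]\ge1+\lambda+\dots+\lambda^{t-1}.
\]
The right side equals $t$ when $\lambda=1$. It is always at least $t/2$,
since $\lambda^j\ge1-j/t$.

\emph{First moment.} Suppose $t\ge d$, and take $a=2\sqrt t$ in
Theorem~\ref{thm:occupation}. By \eqref{eq:moment} and Markov's inequality,
each term of the sum is at least $3/4$. Since $a+\sqrt d\le3\sqrt t$, we
obtain $3t/4\le18\sqrt t\,\E f(X_t)$. Thus $\E f(X_t)\ge\sqrt t/24$, and
\eqref{eq:first} follows from \eqref{eq:f}.

\emph{Occupation times.} For $r\ge1$, taking $a=r\sqrt d$ in
Theorem~\ref{thm:occupation} gives
\begin{equation}\label{eq:ball}
\sum_{s=0}^{t-1}\pr[\dist(o,X_s)\le r]\le12\,r\sqrt{dt}.
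\end{equation}
Let $\eps\ge1/\sqrt t$, so that $\eps t\ge\sqrt t\ge1$. If
$\eps\sqrt{t/d}\ge1$, then \eqref{eq:ball} bounds the sum in \eqref{eq:occ}
by $12\eps t+1\le13\eps t$. Otherwise that sum counts only visits to $o$.
Since $G$ is simple,
\begin{equation}\label{eq:return}
\pr[X_{s+1}=o]=\frac1d\,\pr[\dist(o,X_s)=1].
\end{equation}
So \eqref{eq:ball} with $r=1$ bounds the sum by
$1+12\sqrt{t/d}\le13\eps t$.
\end{proof}

\begin{remark}[Loops and multiple edges]
Simplicity of $G$ was used only in \eqref{eq:return}. For multigraphs, the
same proof gives both moment bounds, and gives \eqref{eq:occ} for
$\eps\ge\sqrt{d/t}$. Some such restriction is then necessary. On
$\mathbb Z$ with $d-2$ loops at each vertex, take $t=d\ge4$ and
$\eps=1/\sqrt d$. The left side of \eqref{eq:occ} is at least
$(1-2/d)^d\ge1/16$, while $\eps\to0$ as $d\to\infty$.
\end{remark}

\section{Equivariant harmonic maps}\label{sec:harmonic}

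When $\lambda=1$, identity \eqref{eq:identity} says that $D$ is the
distance induced by a harmonic map.

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
The kernel $\frac12\bigl(D(o,x)^2+D(o,y)^2-D(x,y)^2\bigr)$ is a pointwise
limit of Gram matrices $\langle F(x)-F(o),F(y)-F(o)\rangle$. It is
therefore positive semidefinite, and so it is the Gram matrix of vectors
$\Psi(x)$ that span a dense subspace of a real Hilbert space $\mathcal H$.
These satisfy $\Psi(o)=0$ and $\|\Psi(x)-\Psi(y)\|=D(x,y)$. By
\eqref{eq:identity}, $\Psi$ is not constant.

Let $\sigma\in\Aut(G)$. Since $D$ is invariant, the assignment
$\Psi(x)\mapsto\Psi(\sigma x)-\Psi(\sigma o)$ preserves inner products, so
it extends to a linear isometry of $\mathcal H$. Hence there is a unique
affine isometry $\pi(\sigma)$ with $\pi(\sigma)\Psi(x)=\Psi(\sigma x)$ for
all $x$. By uniqueness, $\pi$ is an action.

Finally, fix $y$ and put $w=\sum_zP(y,z)(\Psi(z)-\Psi(y))$. Expanding the
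square and using $\sum_zP(y,z)D(y,z)^2=1$, we find that for every $x$,
\[
\sum_zP(y,z)D(x,z)^2=1+D(x,y)^2+2\langle w,\Psi(y)-\Psi(x)\rangle .
\]
By \eqref{eq:identity}, $w$ is orthogonal to every $\Psi(y)-\Psi(x)$. These
vectors span a dense subspace, so $w=0$. Thus $\Psi$ is harmonic.
\end{proof}

\section{Small-ball estimates at a fixed time}\label{sec:fixed}

Return probabilities of a symmetric walk decrease along even times. We
first extend this classical fact from the identity matrix to invariant
positive semidefinite kernels. We use the Schur product theorem: the
entrywise product of two positive semidefinite matrices is positive
semidefinite.

\begin{lemma}[Monotonicity]\label{lem:monotone}
Let $K\colon V\times V\to[0,1]$ be symmetric, positive semidefinite and
$\Aut(G)$-invariant, and put $m(s)=\E K(X_0,X_s)$. Then $m(t)\le m(s)$
whenever $s$ is even and $0\le s\le t$.
\end{lemma}

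\begin{proof}
Since $u^s-u^t\ge0$ on $[-1,1]$, the matrix $P^s-P^t$ is positive
semidefinite. So is $M(x,y)=(P^s-P^t)(x,y)\,K(x,y)$. By invariance, every
row of $M$ sums to $m(s)-m(t)$. Hence for finite $S\subseteq V$,
\[
0\le\sum_{x,y\in S}M(x,y)
\le|S|\bigl(m(s)-m(t)\bigr)+\sum_{x\in S}\sum_{y\notin S}(P^s+P^t)(x,y).
\]
The last sum equals $\langle\1_S,(2I-P^s-P^t)\1_S\rangle$. As
$1-u^k\le k(1-u)$ on $[-1,1]$, it is at most $(s+t)|N(S)\setminus S|$ by
\eqref{eq:folner}. Now divide by $|S|$. Take $S=V$ if $G$ is finite, and
take $S=S_j$ with $j\to\infty$ otherwise.
\end{proof}

The occupation bound can now be transferred to a single time.

\begin{corollary}[Fixed times]\label{cor:fixed}
For every admissible $t$ and every $r\ge1$,
\[
\pr[\dist(X_0,X_t)\le r]\le66\,r\sqrt{d/t}.
\]
\end{corollary}

\begin{proof}
Let $R=r\sqrt d$ and $K(x,y)=\exp(-D(x,y)^2/R^2)$. The Gaussian kernel
$\exp(-\|v-w\|^2/R^2)$ on a Hilbert space is positive
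semidefinite~\cite{Schoenberg}. By the last assertion of
Theorem~\ref{thm:metric}, so is $K$, and Lemma~\ref{lem:monotone} applies.

Let $Z\ge0$ be independent of the walk, with $\pr[Z\ge u]=e^{-u^2/R^2}$ for
$u\ge0$. Then $m(s)=\pr[f(X_s)\le Z]$ and $\E Z=\frac{\sqrt\pi}2R\le R$. At
least half of the times $0,\dots,t-1$ are even. So
Lemma~\ref{lem:monotone}, and Theorem~\ref{thm:occupation} with $a=Z$, give
\[
\frac t2\,m(t)\le\sum_{s=0}^{t-1}m(s)\le6(\E Z+\sqrt d)\sqrt t
\le12\,r\sqrt{dt}.
\]
On the event $\{\dist(X_0,X_t)\le r\}$ we have $K(X_0,X_t)\ge1/e$. The
probability of this event is therefore at most
$e\,m(t)\le24e\,r\sqrt{d/t}$, and $24e<66$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
If $\eps\sqrt{t/d}\ge1$, apply Corollary~\ref{cor:fixed}. Otherwise the
event in question is $\{X_t=o\}$. We may assume $t\ge2$, since $\eps\ge1$
when $t=1$. Also $d\ge2$, because a single edge has no admissible times.
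By \eqref{eq:return} and Corollary~\ref{cor:fixed} with $r=1$ at time
$t-1$,
\[
\pr[X_t=o]\le\frac{66}{\sqrt{d(t-1)}}\le\frac{66}{\sqrt t}\le66\eps .
\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ}
S.~N. Armstrong and O.~Zeitouni (2016).
Local asymptotics for controlled martingales.
\emph{Ann. Appl. Probab.} \textbf{26}, 1467--1494.

\bibitem{EO}
A.~Erschler and N.~Ozawa (2018).
Finite-dimensional representations constructed from random walks.
\emph{Comment. Math. Helv.} \textbf{93}, 555--586.

\bibitem{Huber}
P.~J. Huber (1964).
Robust estimation of a location parameter.
\emph{Ann. Math. Statist.} \textbf{35}, 73--101.

\bibitem{Hutchcroft}
T.~Hutchcroft (2024).
Small-ball estimates for random walks on groups.
arXiv:2406.17587.

\bibitem{KS}
N.~J. Korevaar and R.~M. Schoen (1997).
Global existence theorems for harmonic maps to non-locally compact spaces.
\emph{Comm. Anal. Geom.} \textbf{5}, 333--387.

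\bibitem{LP}
J.~R. Lee and Y.~Peres (2013).
Harmonic maps on amenable groups and a diffusive lower bound for random
walks.
\emph{Ann. Probab.} \textbf{41}, 3392--3419.

\bibitem{LPS}
J.~R. Lee, Y.~Peres and C.~K. Smart (2016).
A Gaussian upper bound for martingale small-ball probabilities.
\emph{Ann. Probab.} \textbf{44}, 4184--4197. arXiv:1405.5980.

\bibitem{LOG}
R.~Lyons and S.~Oveis Gharan (2018).
Sharp bounds on random walk eigenvalues via spectral embedding.
\emph{Int. Math. Res. Not. IMRN}, 7555--7605. arXiv:1211.0589.

\bibitem{Mok}
N.~Mok (1995).
Harmonic forms with values in locally constant Hilbert bundles.
\emph{J. Fourier Anal. Appl.}, Special Issue, 433--453.

\bibitem{RY}
D.~Revuz and M.~Yor (1999).
\emph{Continuous Martingales and Brownian Motion}, 3rd ed.
Springer, Berlin.

\bibitem{Schoenberg}
I.~J. Schoenberg (1938).
Metric spaces and positive definite functions.
\emph{Trans. Amer. Math. Soc.} \textbf{44}, 522--536.

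\bibitem{SW}
P.~M. Soardi and W.~Woess (1990).
Amenability, unimodularity, and the spectral radius of random walks on
infinite graphs.
\emph{Math. Z.} \textbf{205}, 471--486.

\end{thebibliography}

\end{document}
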